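# The optimal regularity of the singular submanifold in Green and Martin kernel estimates for Hardy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen proved two-sided Green and Martin kernel estimates for $\Delta+\mu\,\mathrm{dist}(x,K)^{-2}$ when $K$ is a $C^2$ submanifold. We determine exactly the moduli of continuity $\omega$ for which these estimates hold for every $C^{1,\omega}$ submanifold. Below the critical Hardy constant, the answer is the square Dini condition. At the critical constant it is a stronger condition, which takes different forms for $\dim K=1$, $\dim K=2$ and $\dim K\ge3$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain. Let $K\subset\Omega$ be a compact submanifold without boundary, of dimension $1\le k\le N-2$. Put $D=\Omega\setminus K$, $d=\mathrm{dist}(\cdot,K)$, $\delta=\mathrm{dist}(\cdot,\partial\Omega)$, and
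$$L_\mu=\Delta+\frac{\mu}{d^2},\qquad m=N-k,\qquad H=\frac{m-2}2,\qquad 0\ne\mu\le H^2 .$$
(For $\mu=0$ or $k=0$ there is no regularity question.) Set
$$\nu=\sqrt{H^2-\mu},\qquad \alpha=H-\nu,\qquad n=N-2\alpha=k+2+2\nu .$$
Let $Q(u)=\int(|\nabla u|^2-\mu d^{-2}u^2)$, and let $\lambda_\mu$ be the infimum of $Q(u)/\|u\|_2^2$ over $C_c^\infty(D)$.

### Known results

The main theorem of Gkikas and Nguyen [GN] states that if $K$ is $C^2$, $k<N-2$ and $\lambda_\mu>0$, then the minimal Green kernel satisfies
$$G_\mu(x,y)\approx|x-y|^{2-N}\Big(1\wedge\frac{\delta(x)\delta(y)}{|x-y|^2}\Big)\Big(1\wedge\frac{d(x)d(y)}{|x-y|^2}\Big)^{-\alpha}.\tag{1.1}$$
They also obtain the Martin kernel and the representation theorem. Their proof rests on the ground state estimates of Dávila and Dupaigne [DD] and the heat kernel estimates of Filippas, Moschini and Tertikas [FMT]. It uses $\Delta d=(m-1)/d+O(1)$, which fails for rough $K$.

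The $C^2$ hypothesis remains in the later work [GN2], and in [BGT], where $K\subset\partial\Omega$. Lower regularity has been reached in neighbouring problems:

- Lamberti and Pinchover [LP] treat the distance to the boundary of a $C^{1,\gamma}$ domain.
- Song, Wu and Wu [SWW] treat nonlocal operators in $C^{1,\beta}$ open sets.
- Marcus [M] treats subcritical boundary potentials in Lipschitz domains, with bounds in terms of the ground state.

I know of no proof of (1.1) for rough $K$, even of class $C^{1,\gamma}$ with $\gamma<1$, and of no counterexample in the class $C^1$.

### New results

A *modulus* is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ with $\omega(0+)=0$ and $\omega(r)/r$ nonincreasing. We say that $K$ is $C^{1,\omega}$ if it is $C^1$ and its tangent planes have modulus of continuity $O(\omega)$. Write $\omega_j=\omega(2^{-j})$ and
$$\Lambda_j=\begin{cases}1,&\mu<H^2,\\ \log j,&\mu=H^2,\ k=1,\\ (\log j)^2,&\mu=H^2,\ k=2,\\ j^{1-2/k},&\mu=H^2,\ k\ge3.\end{cases}$$
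The optimal condition is
$$\sum_{j\ge2}\Lambda_j\,\omega_j^2<\infty.\tag{D}$$
Put $V(x,r)=r^N(\delta(x)+r)^2(d(x)+r)^{-2\alpha}$.

**Theorem A.** *Suppose that $K$ is $C^{1,\omega}$ and (D) holds.*

1. *We have $\lambda_\mu>-\infty$. The Friedrichs extension of $-L_\mu$ has a ground state $u_\mu\approx\delta d^{-\alpha}$. For all $\tau>0$, its heat kernel is bounded above and below by expressions of the form*
$$C e^{-\lambda_\mu\tau}\frac{u_\mu(x)u_\mu(y)}{V(x,\sqrt\tau\wedge1)}e^{-c|x-y|^2/\tau}.$$
2. *If $\lambda_\mu>0$, then (1.1) holds.*
3. *If $\lambda_\mu>0$, the Martin boundary of $D$ is $\partial\Omega\cup K$ and all its points are minimal. The Martin kernel is continuous, and*
$$\mathcal M(x,\xi)\approx\delta(x)d(x)^{-\alpha}\begin{cases}|x-\xi|^{-N},&\xi\in\partial\Omega,\\ |x-\xi|^{-(N-2-2\alpha)},&\xi\in K.\end{cases}$$
*Every positive solution of $L_\mu u=0$ in $D$ equals $\int\mathcal M(\cdot,\xi)\,d\sigma(\xi)$ for a unique finite positive measure $\sigma$.*

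**Theorem B.** *Suppose that (D) fails. Then there is a connected $C^{1,\omega}$ submanifold $K$, smooth except at the point $0\in K$, with the following properties.*

1. *$\lambda_\mu>0$ for every domain $\Omega\supset K$ contained in a sufficiently small neighbourhood of $K$.*
2. *No positive solution of $L_\mu u=0$ is comparable to $d^{-\alpha}$ near $0$.*

*In particular, for these $\Omega$ the Green kernel exists and (1.1) is false.*

Condition (D) holds for every Hölder or Dini modulus. For $\omega(r)\approx(\log\frac1r)^{-s}$ it means $s>\frac12$, except when $\mu=H^2$ and $k\ge3$, where it means $s>1-\frac1k$.

The square in (D) appears because the first-order error in $L_\mu d^{-\alpha}$ is odd in the normal variable. The factor $\Lambda_j$ comes from the irregularity of the nearest-point projection.

**Borrowed ideas.** Square Dini conditions appear in the work of Maz'ya and McOwen [MM] on rough coefficients. Comparing $d$ with a Newtonian potential is suggested by [DEM]. Section 3 contains a variant of Dorronsoro's estimate [Do]. The spikes of Section 7 are in the spirit of the Jones–Fang example of a Lipschitz graph whose $\beta_\infty$ numbers are not square summable. The passage from the ground state to the kernels follows the scheme of [FMT, GN].

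## 2. Preliminaries

Throughout, $w=d^{-2\alpha}$. We use the interior Harnack, $W^{2,p}$ and Schauder estimates freely.

### 2.1. Weighted spaces

We use the following theorem ([St]; see also [GS, Chapter 2]). Consider a strongly local regular Dirichlet form whose intrinsic metric is complete and induces the topology. If volume doubling and the weak Poincaré inequality hold, then so do the Poincaré inequality on balls, the parabolic Harnack inequality, Hölder estimates for solutions, and two-sided Gaussian heat kernel bounds.

Let $K$ be $C^1$ and let $h\in C(D)$ satisfy $h\approx\delta d^{-\alpha}$. Let $\mathcal E_h$ be the closure in $L^2(h^2dx)$ of $\int|\nabla v|^2h^2$, defined on $\mathrm{Lip}_c(D)$. We check that the theorem applies to $\mathcal E_h$ on $\overline\Omega$.

The cutoffs
$$\chi_\varepsilon=\min\Big\{1,\frac{\log_+(d/\varepsilon^2)}{\log(1/\varepsilon)}\Big\}$$
satisfy $\int w|\nabla\chi_\varepsilon|^2\lesssim1/\log(1/\varepsilon)$, since $w/d^2=d^{2\nu-m}$. Linear cutoffs work at $\partial\Omega$. So $\mathrm{Lip}(\overline\Omega)$ is a core, and the intrinsic metric is comparable to the Euclidean one.

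Balls have measure $\approx V(x,r)$, which gives doubling. In bi-Lipschitz charts, $h^2$ is comparable to $1$, to $x_N^2$ on a half-space, or to $|t|^{-2\alpha}$ on $\mathbb R^k\times\mathbb R^m$. The weight $|t|^a$ on $\mathbb R^m$, with $m\ge2$ and $a>-m$, supports the Poincaré inequality [HKM, Chapters 1 and 15]. So does $s^2$ on the half-line. The inequality tensorizes, and large balls are handled by a finite covering.

Hence the heat kernel of $\mathcal E_h$ is continuous on $\overline\Omega\times\overline\Omega$. It has two-sided bounds of the form $CV(x,\sqrt\tau\wedge1)^{-1}e^{-c|x-y|^2/\tau}$.

For $s\ge r$ we have $V(x,s)/V(x,r)\gtrsim(s/r)^{\min(N,n)}$, and $\min(N,n)>2$. Integration in time therefore shows that, for each $M>0$, the resolvent kernel is continuous off the diagonal and
$$\mathcal R_M(x,y)\approx\frac{|x-y|^2}{V(x,|x-y|)}.\tag{2.1}$$

The Hölder, Caccioppoli and Poincaré inequalities also give a $\sigma_0>0$ with the following property. If $\operatorname{div}(w\nabla v)=0$ in a small ball $B_R$ centred on $K$, then
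$$\int_{B_{\vartheta R}}w|\nabla v|^2\le C\vartheta^{\,n-2+\sigma_0}\int_{B_R}w|\nabla v|^2\qquad(0<\vartheta<1).\tag{2.2}$$

### 2.2. Charts

Let $K$ be $C^{1,\omega}$. Take $\xi\in K$ as the origin, let $R$ be small, and put $\epsilon=\omega(R)$. In suitable orthonormal coordinates $x=(x',x'')$, $K$ is locally the graph of a map $f:\mathbb R^k\to\mathbb R^m$. Here $f(0)=0$, $Df(0)=0$, and $Df$ has modulus $O(\omega)$. All constants below are uniform in $\xi$.

The shear $x\mapsto X=(y,t)=(x',x''-f(x'))$ preserves volume. Almost everywhere in $B_R$,
$$(1-C\epsilon^2)|t|\le d\le|t|,\qquad |\nabla d-(0,t/|t|)|\lesssim\epsilon.\tag{2.3}$$
To see this, let $\pi$ be a nearest point to $x$ and let $p=(x',f(x'))$. Then
$$|t|\le|x''-\pi''|+C\epsilon|x'-\pi'|\le(1+C^2\epsilon^2)^{1/2}d,$$
and $|\pi-p|^2\le2(x-p)\cdot(\pi-p)\lesssim\epsilon|t||\pi-p|$.

### 2.3. The defect of $d^{-\alpha}$

For compactly supported Lipschitz $\phi$ define
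$$T(\phi)=\alpha\int w\,\frac{\nabla d\cdot\nabla\phi}{d}+\alpha\begin{cases}2\nu\int wd^{-2}\phi,&\nu>0,\\ |S^{m-1}|\int_K\phi\,d\mathcal H^k,&\nu=0.\end{cases}$$
Since $K$ is $C^1$, we have $r^{-m}\int_{\{d<r\}}\phi\to m^{-1}|S^{m-1}|\int_K\phi$ as $r\to0$. It follows that
$$T(\phi\chi_\varepsilon)\to T(\phi)\qquad(\varepsilon\to0).\tag{2.4}$$

Suppose that $\phi$ vanishes near $K$, that $z$ is locally Lipschitz off $K$, and that $u=d^{-\alpha}e^z$. Using $|\nabla d|=1$ and $\mu=\alpha^2+2\alpha\nu$, direct computation gives
$$\langle L_\mu u,\,w\phi/u\rangle=T(\phi)-\int w\nabla z\cdot\nabla\phi+\int w|\nabla z|^2\phi,\tag{2.5}$$
$$Q(d^{-\alpha}\phi)=\int w|\nabla\phi|^2-T(\phi^2).\tag{2.6}$$
If $K$ is a plane, then $L_\mu d^{-\alpha}=0$, so $T=0$.

Fix a smooth nondecreasing function $\gamma$ with $\gamma=0$ on $[0,\frac14]$ and $\gamma=1$ on $[\frac12,\infty)$. Let $\phi_1$ be the compactly supported radial function with
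$$\nabla\phi_1=-(\gamma(2|x|)-\gamma(|x|))\,|x|^{-n}x .$$
It is nonnegative, supported in $\overline B_{1/2}$, and equal to a positive constant on $B_{1/8}$. Put $\phi_R=\phi_1(\cdot/R)$ and $w_0=|t|^{-2\alpha}$.

For $z\in H^1(B_R;w)$ let
$$E(\xi,R)=R^{2-n}\int_{B(\xi,R)}w|\nabla z|^2 .$$
Let $\bar z(\xi,R)$ be the mean of $z$ for the measure $w_0|X|^{1-n}\gamma'(|X|/R)\,dX$ in the sheared coordinates.

**Lemma 1.** *With $c_0=\int_{S^{N-1}}w_0$, we have*
$$R^{2-n}|T(\phi_R)|\lesssim\omega(R)^2,\tag{2.7}$$
$$R^{2-n}\int w\nabla z\cdot\nabla\phi_R=c_0\big(\bar z(\xi,R/2)-\bar z(\xi,R)\big)+O\big(\omega(R)E(\xi,R)^{1/2}\big).\tag{2.8}$$

*Proof.* The first term of $T(\phi_R)$ equals $\frac12\int w\Delta\phi_R$. Let $s<m$, let $\psi\in C_c^\infty(B_1)$ be radial, and put $\psi_R=\psi(\cdot/R)$. By (2.3) and Taylor's formula,
$$\int d^{-s}\psi_R\,dx=\int|t|^{-s}\big[\psi_R(y,t)+f(y)\cdot\nabla_t\psi_R(y,t)\big]\,dy\,dt+O(\epsilon^2R^{N-s}).$$
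The term containing $f$ is odd in $t$, so its integral vanishes. Also
$$\int_K\phi_R=\int\phi_R(y,0)\,dy+O(\epsilon^2R^k),$$
because $\nabla_t\phi_R(y,0)=0$ and the area element is $1+O(\epsilon^2)$. So $T(\phi_R)$ differs from its value for a plane by $O(\epsilon^2R^{n-2})$. This is (2.7).

In (2.8), replacing the integral by $\int w_0\nabla_Xz\cdot(\nabla\phi_R)(X)\,dX$ costs $O(\epsilon R^{-1}\int_{B_R}w|\nabla z|)$. By Cauchy–Schwarz this gives the stated error. Now integrate by parts, using $\operatorname{div}(w_0|X|^{-n}X)=0$ for $X\ne0$. ∎

## 3. The size of the defect

Define
$$\eta_J=\omega_J^2\quad\text{if }\nu>0,\qquad\qquad \eta_J=J^{-3}+\sum_{l\ge0}\Lambda_{2^lJ}\,\omega_{2^lJ}^2\quad\text{if }\nu=0 .$$
By monotonicity of $\omega$,
$$\Lambda_{2^lJ}\,\omega^2_{2^lJ}\lesssim2^{-l}\sum_{2^l(J-1)<j\le2^lJ}\Lambda_j\omega_j^2 .$$
So (D) implies $\sum_J\eta_J<\infty$. It is also clear from the definition that $j\Lambda_j\omega_j^2\to0$ implies $J\eta_J\to0$.

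**Proposition 2.** *Suppose that $\sum\omega_j^2<\infty$. For $\xi\in K$, small $R=2^{-J}$ and $\phi\in\mathrm{Lip}_c(B(\xi,R))$,*
$$|T(\phi)|^2\lesssim\eta_J\,R^{n-2}\int w|\nabla\phi|^2 .$$

By (2.4), we may assume that $\phi$ vanishes near $K$.

*Proof for $\nu>0$.* Integration by parts in $t$ gives
$$\int w_0|t|^{-2}(t\cdot\nabla_t\phi+2\nu\phi)=0 .$$
Applied to $|\phi|$, this identity yields $\int wd^{-2}|\phi|\lesssim\int wd^{-1}|\nabla\phi|$. Subtracting $\alpha$ times the identity from $T(\phi)$ and using (2.3), we get $|T(\phi)|\lesssim\epsilon\int wd^{-1}|\nabla\phi|$. Conclude by Cauchy–Schwarz and $\int_{B_R}wd^{-2}\lesssim R^{n-2}$. ∎

*Proof for $\nu=0$.* Here $m\ge3$ and $n-2=k$. Multiply $f$ by a cutoff equal to $1$ on $\{|y|\le4R\}$ and supported in $\{|y|\le8R\}$. The new map satisfies $|Df|\lesssim\epsilon=\omega_J$, and $Df$ has modulus $O(\omega)$ on all of $\mathbb R^k$. In $B_R$, the distance to its graph $\Gamma$ is still $d$.

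Let
$$Z(x)=c\int_\Gamma\frac{x-p}{|x-p|^N}\,d\mathcal H^k(p),$$
with $c$ chosen so that $Z=d^{1-m}\nabla d$ when $\Gamma$ is a plane. The field $Z$ is divergence free off $\Gamma$. Hence
$$T(\phi)=H\int d^{1-m}\,Y\cdot\nabla\phi,\qquad Y=\nabla d-d^{m-1}Z .$$
By Cauchy–Schwarz it suffices to prove
$$R^{-k}\int_{B_R}|Y|^2d^{-m}\lesssim\eta_J.\tag{3.1}$$

Fix a real Schwartz function $\varphi$ on $\mathbb R^k$ with $\hat\varphi=1$ on $B_1$ and $\hat\varphi=0$ outside $B_2$. Put $\varphi_j=2^{jk}\varphi(2^j\cdot)$, $f_j=f*\varphi_j$, $A_j=Df_j$, and
$$b_j(y)=2^j\sup_{|y'-y|\le2^{-j}}|f(y')-f(y)-A_j(y)(y'-y)|,$$
$$b_j^*(y)=\max_{j\le i\le j+2\log_2j}|A_i(y)-A_j(y)| .$$
Then
$$b_j+|A_j|+2^{-j}|DA_j|\lesssim\epsilon,\qquad|A_j-Df|\lesssim\omega_j,\qquad|A_j-A_{j-1}|\lesssim b_j+b_{j-1}.$$
Below, $\|\cdot\|$ denotes the norm of $L^2(\{|y|\le2R\},R^{-k}dy)$.

*Step 1: a pointwise bound.* Let $x\in B_R$ satisfy $r/2<d(x)\le r=2^{-j}$, so that $j\ge J$. By Brouwer's theorem, the equation $y=x'+A_j(y)^T(x''-f(y))$ has a solution with $|y-x'|\le r$. Thus
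$$x=p+\mathbf n,\qquad p=(y,f(y)),\qquad\mathbf n=(-A_j(y)^Tt,\,t),\qquad|t|\le2r,\quad|y|\le2R.\tag{3.2}$$
The vector $\mathbf n$ has length $\approx r$. It is normal to the plane $P$ through $p$ with slope $A_j(y)$.

Compare the integral $Z(x)$ with the same integral over $P$, which equals $\mathbf n/|\mathbf n|^m$. Parametrize both surfaces by $y'\in\mathbb R^k$. Corresponding points are at distance $\gtrsim r+|y'-y|$ from $x$. When $|y'-y|\le2^ir$, these points differ by $O(2^ir\sum_{l=0}^ib_{j-l}(y))$, and the area elements differ by $O(\epsilon2^i\omega_j)$. Summing over dyadic annuli and using $m\ge3$, we obtain
$$r^{m-1}\Big|Z(x)-\frac{\mathbf n}{|\mathbf n|^m}\Big|\lesssim\sum_{l\ge0}2^{-l}b_{j-l}(y)+\epsilon\omega_j .$$

Next let $\pi=(y',f(y'))$ be the nearest point to $x$, which is unique for almost every $x$. Since $d^{1-m}\nabla d=(x-\pi)/|x-\pi|^m$,
$$r^{m-1}\Big|d^{1-m}\nabla d-\frac{\mathbf n}{|\mathbf n|^m}\Big|\lesssim\frac{|\pi-p|}{r}.$$
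Minimality of $\pi$ gives
$$|\pi-p|^2\le2\mathbf n\cdot(\pi-p)=2t\cdot\big(f(y')-f(y)-A_j(y)(y'-y)\big).$$
Thus $|\pi-p|\lesssim\epsilon r$. Moreover, if $2^{-i-1}<|\pi-p|\le2^{-i}$, then $i\ge j$ and $2^{j-i}\lesssim b_i(y)+|A_i(y)-A_j(y)|$. Separating the case $i>j+2\log_2j$, we conclude that
$$|Y(x)|^2\lesssim\sum_{i\ge j}4^{j-i}\mathbf 1_{\{2^{j-i}\le Cb_i(y)\}}+b_j^*(y)^2+j^{-4}+\sum_{l\ge0}2^{-l}b_{j-l}(y)^2+\epsilon^2\omega_j^2 .$$

The map $(y,t)\mapsto x$ in (3.2) is uniformly Lipschitz. So we may integrate this bound by the area formula and sum over $j\ge J$. For fixed $i$, the sum over $j$ of the first summand is $O(b_i^2)$. Therefore
$$R^{-k}\int_{B_R}|Y|^2d^{-m}\lesssim\sum_{j\ge J}\big(\|b_j\|^2+\|b_j^*\|^2\big)+\epsilon^2+J^{-3}.\tag{3.3}$$

*Step 2: square sums.* Put $g_i=f_i-f_{i-1}$ and $e_i=R^{-k}\int_{\mathbb R^k}|Dg_i|^2$. By Plancherel's theorem,
$$\sum_{i\in\mathbb Z}e_i\lesssim\epsilon^2,\qquad\sum_{i\ge j}e_i\lesssim R^{-k}\int|Df-A_{j-2}|^2\lesssim\omega_j^2 .$$
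Grouping the indices dyadically gives
$$\sum_{i\ge J}\Lambda_ie_i\lesssim\eta_J.\tag{3.4}$$

Let $j'=j+\lfloor2\log_2j\rfloor+1$. For $j<i<j'$ we have $A_i-A_j=\varphi_i*(A_{j'}-A_j)$. The maximal theorem gives $\|b_j^*\|^2\lesssim\sum_{j<i\le j'}e_i$. Hence
$$\sum_{j\ge J}\|b_j^*\|^2\lesssim\sum_{i\ge J}e_i\log i\lesssim\eta_J .$$

If $\hat g$ is supported in $\overline B_{2^{i+1}}$, then $|g|^2\lesssim|\varphi_{i+1}|*|g|^2$. It follows that
$$\Big\|\sup_{B(\cdot,2^{-j})}|g|\Big\|_{L^2(\mathbb R^k)}\lesssim(1+2^{i-j})^{k/2}\|g\|_{L^2(\mathbb R^k)}.$$
Let $q_j=\lceil k^{-1}\log_2j\rceil$. To estimate $b_j$, split $f$ into three parts:

- For $i\le j$, use Taylor's formula and apply the last inequality to $D^2g_i$.
- For $j<i\le j+q_j$, apply the inequality to $g_i$.
- For the rest, use $|f-f_{j+q_j}|\lesssim2^{-j-q_j}\omega_j$.

This yields
$$\|b_j\|\lesssim\sum_{i\le j}2^{i-j}e_i^{1/2}+\sum_{l=1}^{q_j}2^{l(k/2-1)}e_{j+l}^{1/2}+j^{-1/k}\omega_j .$$
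Square and sum over $j\ge J$. The first term contributes $O(\epsilon^2)$. The third contributes $\lesssim\sum_l(2^lJ)^{1-2/k}\omega_{2^lJ}^2\lesssim\eta_J$. By Cauchy–Schwarz, the second contributes at most
$$\sum_{i>J}\Big(\sum_{l=1}^{q_i}2^{l(k/2-1)}\Big)^2e_i\lesssim\sum_{i>J}\Lambda_ie_i .$$
Together with (3.3) and (3.4), this proves (3.1). ∎

## 4. A corrector

In this section assume that $\sum\omega_j^2<\infty$ and $\eta_j\to0$.

A function $v$ supported in $\{d<\rho\}$ vanishes on a fixed proportion of each ball $B(\xi,4\rho)$, $\xi\in K$. For small $\rho$, the Poincaré inequality therefore gives
$$\int wv^2\lesssim\rho^2\int w|\nabla v|^2.\tag{4.1}$$
Fix a small neighbourhood $U=\{d<\rho_0\}$. By Proposition 2 and a partition of unity, $T$ is bounded on $H_0^1(U;w)$. Let $z\in H_0^1(U;w)$ solve the linear problem
$$\int w\nabla z\cdot\nabla\phi=T(\phi)\qquad\text{for all }\phi\in H_0^1(U;w).\tag{4.2}$$
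Put $E_j=\sup_{\xi\in K}E(\xi,2^{-j})$.

Compare $z$ in $B(\xi,2^{-j})$ with the solution of $\operatorname{div}(w\nabla v)=0$ having the same boundary values. By Proposition 2, the difference has energy $O(\eta_j2^{-j(n-2)})$. By (2.2), for a large fixed integer $j_*$,
$$E_{j+j_*}\le\tfrac12E_j+C\eta_j.\tag{4.3}$$
In particular $E_j\to0$.

Off $K$, the function $\zeta=z-\alpha\log d$ solves $-\operatorname{div}(w\nabla\zeta)=2\alpha\nu wd^{-2}$. The coefficient $w$ is locally Lipschitz, so $\zeta\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Since $E_j$ is bounded, interior estimates on $B(x,d(x)/2)$ give
$$|\nabla z|\lesssim1/d\quad\text{near }K.\tag{4.4}$$

**Lemma 3.** *If (D) holds, then $\sum E_j<\infty$ and $z$ is bounded near $K$.*

*Proof.* The first claim follows from (4.3). Testing (4.2) with $\phi_R$ and using Lemma 1 gives
$$|\bar z(\xi,2^{-j-1})-\bar z(\xi,2^{-j})|\lesssim\omega_j^2+E_j .$$
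So these means are uniformly bounded. The Poincaré inequality then bounds the $L^2$ means of $z$ on the balls $B(x,d(x)/2)$. Conclude by (4.4). ∎

We record two consequences of (2.1), valid for any $h\approx\delta d^{-\alpha}$. Let $x$ be near $K$, with nearest point $\xi$, and let $2^{-j-1}<d(x)\le2^{-j}$.

**(P1)** For $i\le j+1$, the shell $\{2^{-i-1}<|x-y|\le2^{-i}\}$ lies in $B(\xi,2^{2-i})$. On it, $\mathcal R_1(x,y)\lesssim2^{i(n-2)}$.

**(P2)** For $\rho>0$,
$$\int_{|x-y|<\rho\wedge d(x)/2}\mathcal R_1(x,y)|\nabla z|^2h^2\,dy\lesssim\min\{E_{j-1}^{2/N},\,\rho^2/d(x)^2\}.$$

For (P2), note that $\mathcal R_1h^2\approx|x-y|^{2-N}$ in this region. By (4.4), the dyadic shell of radius $s\,d(x)$ contributes $O(\min\{s^2,s^{2-N}E_{j-1}\})$. Summing over $s$ gives the bound.

## 5. Proof of Theorem A

**A profile with bounded error.** By (2.5) and (4.2), the function $h_0=d^{-\alpha}e^z$ satisfies $L_\mu h_0=|\nabla z|^2h_0$ in $U\setminus K$. Using a smooth cutoff, glue $h_0$ near $K$ to the first Dirichlet eigenfunction of $\Omega$. By Lemma 3, this gives a function $h_1\approx\delta d^{-\alpha}$. The potential $W=L_\mu h_1/h_1$ equals $|\nabla z|^2$ near $K$ and is bounded elsewhere.

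Let $\mathcal R_M$ be the resolvent of $\mathcal E_{h_1}$. We claim that
$$\lim_{\rho\to0}\ \sup_{x\in D}\int_{|x-y|<\rho}\mathcal R_1(x,y)|W|h_1^2\,dy=0 .$$
The bounded part of $W$ contributes $O(\rho^2)$. The shells in (P1) contribute a tail of the convergent series $\sum E_i$. In (P2), use the first bound if $d(x)\le\sqrt\rho$ and the second otherwise. This proves the claim.

For $M\ge1$ we have $\mathcal R_M\le\mathcal R_1$. Also $\mathcal R_M\le C_\rho/M$ on $\{|x-y|\ge\rho\}$. Hence $\|\mathcal R_M|W|\|_\infty\le\frac13$ for large $M$.

The series $\psi=\sum_{l\ge0}(\mathcal R_MW)^l1$ then satisfies $\frac12\le\psi\le\frac32$ and $\psi-1=\mathcal R_M(W\psi)$. This potential has finite energy, because $\int|W|\,(\mathcal R_M|W|)\,h_1^2<\infty$. Thus, weakly,
$$-h_1^{-2}\operatorname{div}(h_1^2\nabla\psi)+M(\psi-1)=W\psi .$$
So $h=h_1\psi\approx\delta d^{-\alpha}$ satisfies $L_\mu h=Mh_1(\psi-1)$. In particular $|L_\mu h|\le Mh$.

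**Part 1.** For $v\in\mathrm{Lip}_c(D)$,
$$Q(hv)=\mathcal E_h(v)-\int\frac{L_\mu h}{h}\,v^2h^2 .$$
Hence $Q$ is bounded below, and its closure is unitarily equivalent to $\mathcal E_h$ plus a bounded potential. By §2.1, the heat kernel of the latter form at time $1$ lies between two positive constants. So that form has a ground state comparable to $1$, and $u_\mu\approx h$.

The same identity, with $u_\mu$ in place of $h$, identifies $Q-\lambda_\mu$ with $\mathcal E_{u_\mu}$. The heat kernel bounds now follow from §2.1.

**Part 2.** The Friedrichs heat kernel is the increasing limit of the Dirichlet heat kernels of an exhaustion of $D$. So its time integral is the minimal Green kernel:
$$G_\mu(x,y)=u_\mu(x)u_\mu(y)\mathcal R(x,y),$$
where $\mathcal R$ is the resolvent kernel of $\mathcal E_{u_\mu}$ with $M=\lambda_\mu$. Now (1.1) follows from (2.1). Indeed, if $a,b>0$ and $|a-b|\le r$, then $a+r\approx b+r$ and $ab/(a+r)^2\approx1\wedge(ab/r^2)$.

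**Part 3.** The kernel $\mathcal R$ is continuous on $\overline\Omega\times\overline\Omega$ off the diagonal. Fix $x_0\in D$. As $y\to\xi\in\partial\Omega\cup K$,
$$\frac{G_\mu(x,y)}{G_\mu(x_0,y)}\to\mathcal M(x,\xi)=\frac{u_\mu(x)\mathcal R(x,\xi)}{u_\mu(x_0)\mathcal R(x_0,\xi)}.$$
This limit is continuous, and (2.1) gives the stated bounds. The bounds show that distinct points have distinct kernels. So the Martin boundary is $\partial\Omega\cup K$.

By Martin's theorem [P, Chapter 7], each positive solution is represented by a unique measure on the minimal boundary points. It remains to show that every $\xi$ is minimal. Write $\mathcal R(\cdot,\xi)=\int\mathcal R(\cdot,\xi')\,d\sigma(\xi')$ in $D$, with $\sigma$ carried by the minimal points. By Fatou's lemma,
$$\int\mathcal R(x,\xi')\,d\sigma(\xi')\le\mathcal R(x,\xi)\qquad\text{for }x\in(\partial\Omega\cup K)\setminus\{\xi\}.$$
Integrate in $x$, with respect to surface measure, over a relatively open piece of $\partial\Omega$ or $K$ at positive distance from $\xi$. The right side has a finite integral. For $\xi'$ in the piece, $\mathcal R(x,\xi')$ is comparable to $|x-\xi'|^{-N}$ on $\partial\Omega$, or to $|x-\xi'|^{-k-2\nu}$ on $K$, and is not integrable. So $\sigma$ does not charge the piece. Thus $\sigma$ is concentrated at $\xi$, and $\xi$ is minimal. ∎

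## 6. Proof of Theorem B for $\mu<H^2$

Sections 6.1 and 6.2 serve both the subcritical and the critical case.

### 6.1. Positivity in thin domains

**Lemma 4.** *Let $K$ be $C^{1,\omega}$. If $\mu=H^2$, assume that $\sum\omega_j^2<\infty$ and $j\Lambda_j\omega_j^2\to0$. Then $\lambda_\mu>0$ whenever $\Omega\subset\{d<\rho\}$ with $\rho$ small.*

*Proof.* The case $\mu<0$ is clear. Let $0<\mu<\mu'<H^2$. Hardy's inequality in $t$, (2.3) and a fixed partition of unity give
$$Q(u)\ge\int\big((\mu'-\mu)d^{-2}-C\big)u^2$$
for $u$ supported near $K$. This proves the subcritical case.

Let $\mu=H^2$. Take $z$ from Section 4 and $h=\delta d^{-H}$, both relative to one fixed large domain. By (4.3), $jE_j\to0$. Put
$$\rho=2^{-l_0},\qquad\vartheta=\sup_{l\ge l_0-1}lE_l,\qquad W=|\nabla z|^2\mathbf 1_{\{d<\rho\}},\qquad\ell=|\log d|^{1/2}.$$
For $l\ge\max(i,l_0)$, covering by balls of radius $2^{1-l}$ gives
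$$2^{ik}\int_{B(\xi,2^{-i})\cap\{d<2^{-l}\}}wW\lesssim\vartheta/l .$$
Summing over dyadic ranges of $l$, we get
$$2^{ik}\int_{B(\xi,2^{-i})}wW\ell\lesssim\vartheta\max(i,l_0)^{-1/2}.$$
Now (P1) and (P2) give $\mathcal R_1(W\ell)\lesssim(\vartheta+\vartheta^{2/N})\,\ell$ on $\{d<\rho\}$.

By Schur's test, the norm of $W^{1/2}\mathcal R_1W^{1/2}$ on $L^2(h^2dx)$ tends to $0$ with $\rho$. With (4.1), this gives $\int wWv^2\le o(1)\int w|\nabla v|^2$ for $v$ supported in $\{0<d<\rho\}$. Since $T(v^2)=2\int wv\nabla z\cdot\nabla v$, (2.6) and (4.1) yield
$$Q(d^{-H}v)\ge\tfrac12\int w|\nabla v|^2\gtrsim\rho^{-2}\int wv^2 .\qquad∎$$

### 6.2. The form of the examples

Let $I=(-\frac12,\frac12)^k$. Let $\mathbf e\in\mathbb R^m$ be a unit vector, and let $\mathbf e_1$ be the first basis vector of $\mathbb R^k$. We shall choose a constant $A$, numbers $\epsilon_J\to0$, and functions $F_J\in C_c^\infty(I)$ with
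$$|\nabla F_J|\lesssim\epsilon_J,\qquad|\nabla^2F_J|\lesssim\epsilon_J2^{(A-1)J}.\tag{6.1}$$
For a large $J_0$, set
$$f=\sum_{J\ge J_0}f^J,\qquad f^J(y)=2^{-J}F_J(2^Jy-2\mathbf e_1)\,\mathbf e .$$
The summands are supported in the disjoint *patches* $2^{-J}(I+2\mathbf e_1)$. Hence
$$|Df(y)-Df(y')|\lesssim\sup_J\ \epsilon_J\min\{1,2^{AJ}|y-y'|\}.\tag{6.2}$$
To obtain $K$, take a smooth embedded $k$-sphere containing a flat disc about $0$ in $\mathbb R^k\times\{0\}$, and replace the disc by the graph of $f$.

### 6.3. The subcritical example

Let $\nu>0$ and $\sum\omega_j^2=\infty$. Put $\epsilon_J=\omega(4^{-J})$, so that $\sum\epsilon_J^2=\infty$. Put $\kappa_J=\epsilon_J^{1/2}\gtrsim2^{-J}$. Fix $\beta\in C_c^\infty(I)$ equal to $1$ on $I/2$, and let
$$F_J(y)=\epsilon_J\kappa_J\,\beta(y)\sin(y_1/\kappa_J).$$
Then (6.1) holds with $A=2$, and $K$ is $C^{1,\omega}$ by (6.2). Part 1 of Theorem B follows from Lemma 4.

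Suppose that $L_\mu u=0$ and $u\approx d^{-\alpha}$ near $0$. We derive a contradiction.

**Flattening in a thin region.** Let $s_J=2^{-J}\kappa_J$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $X=(y,t)$ put
$$\tilde f(X)=\sum_J\chi(|t|/s_J)f^J(y),\qquad\Psi(X)=(y,t+\tilde f(X)),\qquad\varrho=|t+\tilde f-f| .$$
The map $\Psi$ is bi-Lipschitz and sends $\{t=0\}$ to the graph of $f$. Also $\varrho\ge d\circ\Psi$.

Let $e(X)=\epsilon_J\min\{1,s_J/|t|\}$ if $y$ is in patch $J$, and let $e(X)=0$ if $y$ is in no patch. Then $|D\tilde f|+|\tilde f-f|/|t|\lesssim e$. Write $B=D\Psi-\mathrm{Id}$, $\mathcal J=\det D\Psi$ and $\mathcal A=\mathcal J(D\Psi^TD\Psi)^{-1}$. We have
$$\mathcal A-\mathrm{Id}=\mathcal A_1+O(e^2),\qquad\mathcal A_1=(\operatorname{tr}B)\mathrm{Id}-B-B^T,$$
$$\mathcal J|t|^2\varrho^{-2}-1=a_1+O(e^2),\qquad a_1=\operatorname{tr}B-2t\cdot(\tilde f-f)/|t|^2 .$$
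Since $\tilde f$ is even in $t$, the function $a_1$ is odd in $t$. So is $\mathcal A_1\nabla g_1\cdot\nabla g_2$ whenever $g_1$ and $g_2$ are even in $t$.

Write $u\circ\Psi=|t|^{-\alpha}v$. Then $v\approx1$, and $|\nabla v|\lesssim1/|t|$ by interior estimates. Put $\mathcal Dv=\nabla v-\alpha v\nabla\log|t|$ and
$$\Theta=\mathcal J|t|^2\big((d\circ\Psi)^{-2}-\varrho^{-2}\big)\ge0 .$$
The equation becomes
$$\int w_0\nabla v\cdot\nabla\phi=-\int w_0(\mathcal A-\mathrm{Id})\mathcal Dv\cdot\mathcal D\phi+\mu\int\frac{w_0}{|t|^2}\big(\mathcal J|t|^2\varrho^{-2}-1+\Theta\big)v\phi.\tag{6.3}$$
Because $w_0|t|^{-2}$ is locally integrable, (6.3) extends to all $\phi$ supported near $0$ with $|\phi|+|t||\nabla\phi|$ bounded.

**Testing.** Fix a small $R_0$, and let $\mathcal S=\{\tau<|X|<R_0\}$. Let $g$ be $|X|^{2-n}$ on $\mathcal S$, cut off radially in the two adjacent dyadic annuli. The measure
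$$d\Pi=w_0|t|^{-2}|X|^{2-n}\,dX$$
is dilation invariant and finite on annuli. So the two cutoff annuli contribute $O(1)$ to every integral below, uniformly in $\tau$.

Take $\phi=gv^{-\varsigma}$ with $\varsigma=\operatorname{sgn}\mu$. The left side of (6.3) is
$$\int w_0v^{-\varsigma}\nabla v\cdot\nabla g-\varsigma\int w_0gv^{-\varsigma-1}|\nabla v|^2 .$$
The first integral is $O(1)$, because $v^{-\varsigma}\nabla v$ is the gradient of a bounded function and $\operatorname{div}(w_0\nabla g)=0$ on $\mathcal S$. Moved to the right side, the second term has the same sign as the term containing $\Theta$.

Now consider the other terms on the right side of (6.3). Those containing $\nabla v$ or a factor $O(e^2)$ are bounded by
$$C\int_{\mathcal S}\big(e|t||\nabla v|+e^2\big)\,d\Pi .$$
The rest has the form $\int_{\mathcal S}a_2\,v^{1-\varsigma}d\Pi$, where $a_2$ is odd in $t$ and $|a_2|\lesssim e$. It obeys the same bound, by the Poincaré inequality on the spheres $\{y\}\times\{|t|=r\}$; here we use $m\ge2$. After absorbing the gradient terms by Young's inequality, we obtain
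$$\int_{\mathcal S}\Theta\,d\Pi\le C+C\int_{\mathcal S}e^2\,d\Pi,\tag{6.4}$$
with $C$ independent of $\tau$.

**The contradiction.** Patch $J$ contributes to the right side of (6.4) at most
$$C\epsilon_J^2\int_0^\infty\min\{1,\kappa_J/r\}^2\,r^{2\nu-1}(1+r)^{-k-2\nu}\,dr=o(\epsilon_J^2).$$

For the left side, rescale patch $J$ to $I$. Consider the points with
$$y\in I/4,\qquad\cos(y_1/\kappa_J)\ge\tfrac12,\qquad1\le|t|\le2,\qquad t\cdot\mathbf e\ge\tfrac34 .$$
They form a set of $\Pi$-measure $\gtrsim1$. Let $y'=y+\frac14\epsilon_J\mathbf e_1$. Since $\epsilon_J/\kappa_J\to0$, we have $F_J(y')-F_J(y)\ge(\frac18-o(1))\epsilon_J^2$. Using the point of $K$ over $y'$, we find
$$(d\circ\Psi)^2\le\varrho^2-(\tfrac1{16}-o(1))\epsilon_J^2 .$$
So $\Theta\gtrsim\epsilon_J^2$ on this set.

Take $\tau=2^{-J_1}$. Over the patches with $J>J_1$ we have $e\lesssim\tau/|X|$, so they contribute $O(1)$ to the right side of (6.4). Hence
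$$\sum_{J\le J_1}\epsilon_J^2\le C+\sum_{J\le J_1}o(\epsilon_J^2)\qquad\text{for all }J_1 .$$
This contradicts $\sum\epsilon_J^2=\infty$. ∎

## 7. Proof of Theorem B for $\mu=H^2$

Now $w=d^{2-m}$. For a positive solution $u$ of $L_\mu u=0$ near $0\in K$, put $z=\log(ud^H)$. The Harnack and Schauder estimates give
$$|\nabla z|\lesssim1/d,\qquad[\nabla^2\log u]_{C^{1/2}(B(x,d(x)/2))}\lesssim d(x)^{-5/2}.\tag{7.1}$$

**Lemma 5.** *Let $K$ be $C^{1,\omega}$ with $\sum\omega_j^2<\infty$. If $z$ is bounded near $0$, then $\sum_jE(0,2^{-j})<\infty$, the sum being over large $j$.*

*Proof.* By (2.5), for $\phi$ vanishing near $K$,
$$\int w|\nabla z|^2\phi=\int w\nabla z\cdot\nabla\phi-T(\phi).$$
The right side is $O(\int d^{1-m}|\nabla\phi|)$. This stays bounded for $\phi=\phi_R\chi_\varepsilon$ as $\varepsilon\to0$. So $z$ has finite energy near $0$, and the identity holds for $\phi=\phi_R$. Lemma 1 then gives
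$$cE(0,R/8)\le c_0\big(\bar z(0,R/2)-\bar z(0,R)\big)+C\omega(R)E(0,R)^{1/2}+C\omega(R)^2 .$$
Sum over finitely many consecutive dyadic $R$. The means telescope and are bounded. The middle term is absorbed by Young's inequality. ∎

### 7.1. A spike forces energy

Fix $\theta=10^{-5}$. Suppose that, in the region considered, $d$ is the distance to the graph of $F\mathbf e$, with $F$ scalar. We say that $F$ has an *$(a,s)$-spike at $y_0$* if there is an affine function $\ell$ with $|\nabla\ell|\le\frac1{10}$ such that $G=F-\ell$ satisfies
$$G(y_0)\ge a,\qquad|G|\le2a\ \text{ on }B(y_0,s),\qquad|G(y)|\le\theta a\frac{|y-y_0|^2}{s^2}\ \text{ for }|y-y_0|\ge s .$$

**Lemma 6.** *Suppose that $F$ has an $(a,s)$-spike at $y_0$, with $a/s$ sufficiently small. Let $r=s^2/a$. If $G\ge a$ on $B(y_0,s/2)$, we allow any $r\in[s(s/a)^{3/4},\,s^2/a]$. Then*
$$\int_Sw|\nabla z|^2\gtrsim a^2s^{k-2},$$
*where $S$ is a set of points with $d\approx r$ whose nearest points on $K$ lie over $B(y_0,Cs)$.*

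*Proof.* Take $y_0=0$ and put $p(y)=(y,\ell(y)\mathbf e)$. Let $\mathbf n$ be normal to the plane $p(\mathbb R^k)$, with $|\mathbf n|\le2r$ and $q:=\mathbf n\cdot(0,\mathbf e)\ge r$. These vectors form a set of measure $\approx r^m$. Note that $qa\le2s^2$ and $a\ll s\ll r$. Define
$$\Phi(y)=d(p(y)+\mathbf n)^2-|\mathbf n|^2=\min_{y'}\Big\{|p(y)-p(y')-G(y')(0,\mathbf e)|^2-2qG(y')\Big\}.$$

Let $|y|\le16s$. The expression in braces is at least
$$|y-y'|^2-4qa\quad\text{if }|y'|\le s,\qquad\qquad\tfrac12|y-y'|^2-1024\,\theta qa\quad\text{if }|y'|\ge s .$$
At $y'=y$ it equals $G(y)^2-2qG(y)$. Hence $|\Phi|\lesssim qa$, and the minimizers satisfy $|y'|\lesssim s$. The same bounds give
$$|\Phi(y)|\le1024\,\theta qa\qquad\text{for }4s\le|y|\le16s .$$

For $|y|\le s/2$ we have $\Phi(y)\le-qa$. Indeed, if $r=s^2/a$, take $y'=0$ to get $\Phi\le s^2/2+8a^2-2qa$. If $G\ge a$ on $B(0,s/2)$, take $y'=y$.

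Let $\Delta^3$ denote the third difference in $y$ with step $5s\mathbf e_1$, starting from a point with $|y|\le s/2$. Then $|\Delta^3\Phi|\ge qa/2$. Since
$$\log d=\log|\mathbf n|+\frac{\Phi}{2|\mathbf n|^2}+O(a^2/r^2),$$
we get $|\Delta^3\log d|\gtrsim a/r$. On the other hand, (7.1) gives
$$|\Delta^3\log u|\lesssim(s/r)^{5/2}\le(a/s)^{1/8}\,a/r .$$
So $|\Delta^3z|\gtrsim a/r$, and the integral of $|\nabla z|^2$ along the corresponding segment is $\gtrsim a^2/(r^2s)$. Integrate over the other $k-1$ tangential variables and over $\mathbf n$, and multiply by $w\approx r^{2-m}$. ∎

### 7.2. Patches with many spikes

**Lemma 7.** *There is a constant $A=A(k)$ with the following property. For large $J$ and $\epsilon_J=\epsilon\in[J^{-2},J^{-1/2}]$, one can choose $F_J$ satisfying (6.1) so that every positive solution in $B(0,2C2^{-J})\setminus K$ satisfies*
$$E(0,C2^{-J})\gtrsim\Lambda_J\epsilon^2 .$$
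*This holds however the other patches in §6.2 are chosen.*

*Proof.* The quantity $E$ is scale invariant, so we rescale patch $J$ to $I$. In each construction below, $a/s\to0$ and $s^2/a\to0$ uniformly as $J\to\infty$.

The other patches add a $1$-Lipschitz function that vanishes within distance $\frac14$ of $I$. For $y_0\in I$ this function is bounded by $4|y-y_0|^2=o(1)\,a|y-y_0|^2/s^2$, so it does not affect the spike conditions below.

Fix $\beta\in C_c^\infty(B_1)$ with $0\le\beta\le1$ and $\beta=1$ on $B_{1/2}$.

**The case $k=1$.** Let $L=2^{-J}$, $s=\sqrt\theta L/4$ and $a=\epsilon s$. Divide $I$ into intervals of length $L$, and place the bump $a\beta((y-y_0)/s)$ at each midpoint $y_0$. Then (6.1) holds.

Each midpoint carries an $(a,s)$-spike with $\ell=0$ and $G\ge a$ on $B(y_0,s/2)$. Apply Lemma 6 with all dyadic $r\in[s\epsilon^{-3/4},s\epsilon^{-1}]$. The sets $S$ have bounded overlap. So the energy is at least a constant times
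$$L^{-1}\cdot a^2s^{-1}\cdot\log(1/\epsilon)\gtrsim\epsilon^2\log J .$$

**The case $k\ge3$.** Let $\kappa=cJ^{-1/k}$ and $L_l=2^{-J}M^{-l}$ for $1\le l\le J$. Here $c$ is small and $M\ge2/\theta$ is a large integer.

At step $l$, divide $I$ into cubes of side $L_l$. Select a centre $y_0$ if, for every $l'<l$, its distance from the supports of the bumps of step $l'$ is at least $\sqrt{L_lL_{l'}}$. At each selected centre place the bump
$$\epsilon\kappa L_l\,\beta\Big(\frac{y-y_0}{\kappa L_l}\Big).$$
The rejected cubes have total volume at most
$$C_k\sum_{l'<l}\big(\kappa^k+M^{-(l-l')k/2}\big)\le\tfrac12 .$$
All the bumps have disjoint supports, so their sum $F_J$ satisfies (6.1).

Each selected centre carries an $(a,s)$-spike with $\ell=0$, $a=\epsilon\kappa L_l$ and $s=\sqrt\theta L_l/4$. To see this, consider the other bumps:

- Later bumps have height at most $a/M$.
- Bumps of the same step are at distance at least $L_l/2$.
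- A bump of step $l'<l$ has height $aL_{l'}/L_l$, which is at most $a|y-y_0|^2/L_l^2$ on its support.

The values $r=s^2/a$ are geometric in $l$, so the sets $S$ have bounded overlap. The energy is at least a constant times
$$\sum_{l=1}^JL_l^{-k}(\epsilon\kappa L_l)^2L_l^{k-2}=J\epsilon^2\kappa^2\approx\epsilon^2J^{1-2/k}.$$

**The case $k=2$.** Let $\kappa=1/\lceil\sqrt J\rceil$ and $\mathsf E=2\pi\kappa^2\log(1/\kappa)$. Let $\psi$ be the mollification at scale $\kappa$ of
$$\kappa\log_+\frac1{4\max(|y|,\kappa)} .$$
Then $\psi\in C_c^\infty(I)$, $|\psi|\le1$, $|\nabla\psi|\le1$, $|\nabla^2\psi|\lesssim1/\kappa$ and $\int|\nabla\psi|^2\le\mathsf E$.

Put $L_l=2^{-J}\kappa^{3l}$ for $1\le l\le l_*=\lfloor1/(16\mathsf E)\rfloor$. Start from $P_0=0$. At step $l$, divide $I$ into squares of side $L_l$, and select those on which $\sup|\nabla P_{l-1}|\le\epsilon$. Obtain $P_l$ by adding $\epsilon L_l\psi((y-y_0)/L_l)$ at each selected centre $y_0$. Let $F_J=P_{l_*}$.

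By induction, $|\nabla P_l|\le2\epsilon$ and $|\nabla^2P_l|\lesssim\epsilon/(\kappa L_l)$. Since $l_*\log(1/\kappa)\lesssim J$, (6.1) holds.

Integrating the cross term by parts gives
$$\int|\nabla P_l|^2\le\int|\nabla P_{l-1}|^2+\epsilon^2\mathsf E+C\epsilon^2\kappa^2 .$$
So $\int|\nabla P_l|^2\le2l\epsilon^2\mathsf E$. On a square of step $l$, $\nabla P_{l-1}$ oscillates by $O(\epsilon\kappa^2)$. Hence $|\nabla P_{l-1}|\ge\epsilon/2$ on the rejected squares, and their total area is at most $8l\mathsf E\le\frac12$.

Fix a selected centre $y_0$ of step $l$ and a dyadic $s\in[\kappa^{2/3}L_l,\kappa^{1/3}L_l]$. Put
$$a_0=\epsilon\kappa L_l,\qquad a=\tfrac34a_0\log\frac s{\kappa L_l}\approx a_0\log\frac1\kappa .$$
Let $\ell$ be the tangent affine function of $P_{l-1}$ at $y_0$, plus the constant $a_0\log(L_l/s)$. The Taylor remainder of $P_{l-1}$ is $O(\kappa a_0|y-y_0|^2/L_l^2)$, and the later steps add $O(\kappa^2a_0)$. Hence, in the square centred at $y_0$,
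$$F_J(y)-\ell(y)=a_0\log\frac s{\max(|y-y_0|,\kappa L_l)}+O(a_0).$$
Outside that square, $|F_J-\ell|\lesssim a|y-y_0|^2/L_l^2$. Since $a_0/a\to0$ and $s/L_l\to0$, this is an $(a,s)$-spike for large $J$.

The corresponding values
$$r=\frac{s^2}{a}\approx\Big(\frac s{L_l}\Big)^2\frac{L_l}{\epsilon\kappa\log(1/\kappa)}$$
meet each dyadic interval a bounded number of times as $(l,s)$ varies. So the sets $S$ again have bounded overlap. There are $\approx\log(1/\kappa)$ values of $s$ for each $l$. The energy is therefore at least a constant times
$$l_*\cdot\log\frac1\kappa\cdot\epsilon^2\kappa^2\log^2\frac1\kappa\approx\epsilon^2(\log J)^2 .\qquad∎$$

### 7.3. Conclusion

Suppose that $\sum\Lambda_j\omega_j^2=\infty$, and put $r_l=2^{-A2^{l+1}}$. By Cauchy condensation, the numbers
$$\bar c_l=\min\{\tfrac12,\ 2^l\Lambda_{2^l}\,\omega(r_l)^2\}$$
have infinite sum.

Since $\Lambda_j\to\infty$, we can choose successive disjoint finite blocks of indices and numbers $c_l\in[0,\bar c_l]$ as follows. On the $i$-th block, $\Lambda_{2^l}\ge i$ and $\sum c_l=1/i$. Off the blocks, $c_l=0$. Then replace by $0$ each $c_l$ smaller than $2^{-l}$. This gives
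$$\sum c_l=\infty,\qquad c_l\to0,\qquad\sum c_l/\Lambda_{2^l}<\infty .$$

Put $\varepsilon_l^2=c_l/(2^l\Lambda_{2^l})$, and $\epsilon_J=\varepsilon_l$ for $2^l\le J<2^{l+1}$. For large $J$, either $\epsilon_J=0$ or $\epsilon_J\in[J^{-2},J^{-1/2}]$. Take $F_J=0$ in the first case, and take $F_J$ from Lemma 7 in the second.

By (6.2), the resulting $K$ is $C^{1,\tilde\omega}$ for the modulus
$$\tilde\omega(r)=\sup_l\ \varepsilon_l\min\{1,r/r_l\}.$$
Since $\varepsilon_l\le\omega(r_l)$, we have $\tilde\omega\le\omega$. So $K$ is $C^{1,\omega}$. Moreover,
$$\sum_j\tilde\omega_j^2\lesssim\sum_l2^l\varepsilon_l^2<\infty .$$
Also $j\Lambda_j\tilde\omega_j^2\to0$. Indeed, $j\Lambda_j\varepsilon_l^2\min\{1,2^{-j}/r_l\}^2$ is $O(c_l)$ uniformly in $j$, and it tends to $0$ as $j\to\infty$ for each fixed $l$.

Lemma 4, applied with $\tilde\omega$, gives part 1 of Theorem B.

Finally, suppose that a positive solution were comparable to $d^{-H}$ near $0$. Lemma 5, applied with $\tilde\omega$, and Lemma 7 would give $\sum_J\Lambda_J\epsilon_J^2<\infty$. But this series diverges, because $\sum_lc_l=\infty$. This proves part 2. ∎
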